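\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newenvironment{proof}{\noindent{\it Proof: }}{\nolinebreak\ $\Box$\medskip}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kb}{\bar{k}}
\newcommand{\Tt}{\widetilde{\Theta}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Nrd}{Nrd}

\title{Rational points on special cubic fourfolds\\ and jumping hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
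\maketitle

\begin{abstract}
Let $X$ be a smooth cubic fourfold over a field of characteristic zero, with a
Galois invariant class of discriminant $d$. We prove that $X$ has a rational
point, and so is unirational, if $d\equiv 2 \pmod 6$ or $d=24,42$. This covers
the four Hassett divisors $d=14,26,38,42$ of geometrically rational cubics. For
all $d\equiv 6\pmod{18}$ we find a closed point of degree prime to $3$ and at
most $d/6-3$. The last number counts, in a pencil, the hyperplanes on which the
class lands in the theta divisor of the intermediate Jacobian. For $d=12$ and
$d=18$ there are examples of index $3$.
\end{abstract}

\section{Introduction}

The conjecture of Cassels and Swinnerton-Dyer predicts that a cubic hypersurface
with a closed point of degree prime to $3$ has a rational point (cf.\ \cite{Co}).
It was recently proved for surfaces and is open in higher dimension. This paper
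deals with cubic fourfolds carrying an extra algebraic class. We ask when this
class alone forces a rational point, whatever the ground field is.

Let $k$ be a field of characteristic zero, $\kb$ an algebraic closure, and $G$ the
Galois group. A bar denotes extension of scalars to the algebraic closure. Let
$X\subset\PP^5_k$ be a smooth cubic, with hyperplane class $h$. On $\bar X$,
rational and numerical equivalence agree in codimension $2$, and
$\CH^2(\bar X)$ is a positive definite lattice (cf.\ \cite{Hu}, Ch.~6).

\begin{definition}
The degree and the discriminant of $a\in\CH^2(\bar X)$ are
$$\deg a=a\cdot h^2,\qquad d(a)=3a^2-(\deg a)^2 .$$
The index of $X$ is the greatest common divisor of the degrees of its closed
points. It is $1$ or $3$.
\end{definition}

So $d(a)$ is the discriminant of the lattice $\ZZ h^2+\ZZ a$, and it is congruent
to $0$ or $2$ modulo $6$. By \cite{Has}, for each such $d\geq 8$ the cubics having
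a saturated lattice of this kind form an irreducible divisor $\mathcal{C}_d$ of
the moduli space. Over $\mathbb{C}$, the general member of $\mathcal{C}_d$ is
rational for $d=14$ (\cite{B-D}) and for $d=26,38,42$ (\cite{R-S1},
\cite{R-S2}).

\bigskip
We will use the following two facts on rational points:
\begin{itemize}
\item[-] (Alexeev and Schreieder, \cite{A-S} Th.~1.2, after \cite{Co} and
  \cite{Vo3}). A cubic form in four variables with a non trivial zero over an
  extension of degree prime to $3$ has one over the ground field. Taking linear
  spans, it follows that a cubic hypersurface of any dimension with a closed
  point of degree $2$ or $4$ has a rational point.
\item[-] (Koll\'ar, \cite{Ko}). A smooth cubic hypersurface of dimension at least
  $2$ with a $k$-point is unirational over $k$.
\end{itemize}
Here is the main result.

\begin{theorem}\label{main}
Let $X\subset \PP^5_k$ be a smooth cubic, and let $a\in \CH^2(\bar X)$ be a
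$G$-invariant class of discriminant $d>0$.
\begin{itemize}
\item[i)] If $d\equiv 2\pmod 6$, or $d=24$, or $d=42$, then $X$ has a $k$-point and
  is unirational over $k$.
\item[ii)] If $d\equiv 6 \pmod{18}$, then $X$ has a closed point of degree prime to
  $3$ and at most $\max(1,\frac d6-3)$.
\item[iii)] The conclusion of ii) also holds for $d\equiv 12\pmod{18}$ if $a$ is the
  class of a cycle defined over $k$. In that case $X$ has a $k$-point for $d=12$
  and $d=30$.
\end{itemize}
\end{theorem}

In i) and ii) we assume neither that $a$ comes from a cycle over $k$, nor that $X$
has index $1$. In particular i) proves the conjecture of Cassels and
Swinnerton-Dyer for these fourfolds. We do not prove it for all special cubics:
when $d\equiv 6\pmod{18}$ and $d\geq 60$ we only obtain its hypothesis, with the
bound in ii). Some restriction on $d$ is needed, as examples \ref{ex18} and
\ref{ex12} show.

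\bigskip
The points are found on hyperplane sections, so section \ref{sec3fold} gives two
criteria for a cubic threefold to have a rational point. The first is short, and
settles $d\equiv 2\pmod 6$. The second starts from a point of the theta divisor.
Such a point only gives a Severi-Brauer surface, and we identify its class.

\bigskip
When $6$ divides $d$, a general hyperplane is of no use and we have to find special
ones. This is done in section \ref{secjump}. The hyperplanes through a line of $X$
are the planes of a $\PP^3$, and those we need are the planes where the cohomology
of a line bundle jumps. Proposition \ref{degree} counts them. For $d=42$ their
number in a pencil is $4$, which is just within the reach of \cite{A-S}.

\smallskip
This count borrows a device from Han (\cite{Han}, \S 3.2). He finds the jumping
planes of a bundle on a cubic surface by pushing the restriction sequence forward
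along the point/plane incidence. We apply it to the double cover of a $16$-nodal
quintic studied by Voisin (\cite{Vo1}). Han's Proposition 2.4 is also an ingredient
of the first proof in \cite{A-S}. The sections of the intermediate Jacobian
fibration used here are the normal functions of Griffiths and Zucker, studied for
cubic fourfolds in \cite{Zu} and \cite{Sa}. Galois invariant curve classes on
threefolds were used for rationality questions in \cite{B-W} and \cite{H-T2}.

\bigskip
The last section contains consequences for families and group actions, and the
examples of index $3$. Geometric statements over $\kb$ are reduced to $\mathbb{C}$
by the Lefschetz principle.

\section{Points on cubic threefolds}\label{sec3fold}

\subsection{Descent of line bundles}

Let $Z$ be a smooth geometrically integral variety over a field $K$ of
characteristic zero, and assume that the invertible functions on $\bar Z$ are
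constant. There is an exact sequence
$$\begin{CD}
0@>>>\Pic(Z)@>>>\Pic(\bar Z)^{\mathrm{Gal}(\bar K/K)}@>\beta>>\Br(K).
\end{CD}$$
The map $\beta$ commutes with pull-back and with field extensions. The next lemma
is standard.

\begin{lemma}\label{chi}
If $Z$ is projective and $L\in \Pic(\bar Z)$ is invariant, then
$\chi(L)\,\beta(L)=0$.
\end{lemma}
\begin{proof}
Choose isomorphisms between $L$ and its conjugates. Their failure to compose is a
$2$-cocycle representing $\beta(L)$. They induce semilinear automorphisms of
$H^i(\bar Z,L)$ which compose up to the same cocycle. Taking determinants gives
$h^i(L)\,\beta(L)=0$ for each $i$.
\end{proof}

\subsection{Curve classes of degree prime to 3}

\begin{notation}\label{nota3}
Let $Y\subset\PP^4_K$ be a smooth cubic and $\Sigma$ its surface of lines. For a
line $\ell$, let $C_\ell\subset\Sigma$ be the divisor of lines meeting $\ell$. Put
$A=\Pic^0_{\Sigma/K}$, and let $\Theta\subset A$ be the image of
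$$\delta:\Sigma\times\Sigma\to A,\qquad(\ell,\ell')\mapsto C_\ell-C_{\ell'}.$$
Let $\Tt$ be the strict transform of $\Theta$ in the blow-up of $A$ at $0$.
\end{notation}

We recall from \cite{C-G} and \cite{Be3} (see also \cite{Hu}, Ch.~5):
\begin{itemize}
\item[-] $C_\ell^2=5$, $\chi(\OO_\Sigma)=6$, and $K_\Sigma$ is numerically
  equivalent to $3C_\ell$.
\item[-] The incidence correspondence identifies the intermediate Jacobian of $Y$
  with $A$. The image $\Theta$ is a theta divisor, and $\delta$ has degree $6$
  onto it.
\item[-] The origin is the only singular point of $\Theta$. It has multiplicity $3$,
  and the projectivized tangent cone is isomorphic to $\bar Y$ over $\bar K$. So
  $\Tt$ is smooth.
\end{itemize}

\begin{proposition}\label{primeto3}
If $\CH_1(\bar Y)$ contains a Galois invariant class $z$ of degree prime to $3$,
then every hyperplane section of $Y$ over $K$ has a $K$-point.
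\end{proposition}
\begin{proof}
After changing the sign of $z$ and adding a multiple of a plane section, we have
$\deg z=1$. So $z$ is homologous to a line. Its image $L\in\Pic(\bar\Sigma)$ under
the incidence correspondence is invariant, and numerically equivalent to $C_\ell$.
Hence
$$\chi(L)=6+\tfrac12(5-15)=1,$$
and $L$ is defined over $K$ by lemma \ref{chi}. The zero-cycle $c_1(L)^2$ has degree
$5$, so $\Sigma$ has a point over an extension $K'/K$ of degree prime to $3$. The
corresponding line meets any $K$-hyperplane in a $K'$-point. Now apply the theorem
of Alexeev and Schreieder to the hyperplane section.
\end{proof}

\subsection{Points of the theta divisor}

\begin{proposition}\label{theta}
Let $x$ be a $K$-point of $\Tt$, with image $j\in A(K)$. If the order of $\beta(j)$
is prime to $3$, then $Y$ has a $K$-point.
\end{proposition}
\begin{proof}
We first move $x$ to general position. Since $\Tt$ is smooth, its completed local
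ring at $x$ is $R=K[[u_1,\dots,u_4]]$. Let $K'$ be the fraction field of $R$. The
natural point of $A(R)$ gives $j'\in A(K')$, lying over the generic point of
$\Theta$. The obstruction to representing this point of $A(R)$ by a line bundle on
$\Sigma_R$ lies in $\Br(R)=\Br(K)$. So $\beta(j')$ has order prime to $3$. As $Y$ is
proper and $K'\subset K((u_1))\cdots((u_4))$, it is enough to find a $K'$-point
of $Y$.

Let $(e_1,e_1')$ be a geometric point of $\delta^{-1}(j')$. It is a general pair of
lines, so they are disjoint and span a smooth hyperplane section $S$ of $Y$.
Intersection with this hyperplane defines a map
$$\varphi:\Sigma\dashrightarrow S,$$
which is regular outside the $27$ lines of $S$. For any line $e$ of $S$ we have
$\varphi^*e=C_e$. Complete $(e_1,e'_1)$ to a double-six $(e_i,e_i')_{1\leq i\leq 6}$
of $S$. The class $\rho=e_i-e_i'$ does not depend on $i$, and $\varphi^*\rho=j'$. So
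these six ordered pairs lie in $\delta^{-1}(j')$. As $\delta$ has degree $6$, they
make up the whole fibre. The Galois group of $K'$ therefore permutes them. Thus
$S$, $\varphi$ and the divisor $E=e_1+\dots+e_6$ are defined over $K'$.

Let $D\in\Pic(\bar S)$ be the pull-back of a line under the contraction of the
$e_i$. It is invariant, and
$$3D=E-K_S,\qquad \rho=E-2D.$$
The first equality gives $3\beta(D)=0$. The second then gives
$\beta(\rho)=\beta(D)$. Removing finitely many points from $\Sigma$ changes neither
its Picard group nor its units, so $\beta(\rho)=\beta(j')$. This class has order
prime to $3$, hence $\beta(D)=0$. So $D$ is a line bundle over $K'$, and its sections
give a birational morphism $S\to\PP^2_{K'}$. In particular $S$ has a $K'$-point.
\end{proof}

\section{Jumping hyperplanes}\label{secjump}

\subsection{Lines on the fourfold and Prym varieties}

\begin{notation}\label{nota4}
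In this section $\gamma\in\CH^2(\bar X)$ is a non zero class of degree $0$, and we
write $\gamma^2=2m$. Its discriminant is $6m$. Let $F$ be the variety of lines of
$X$, let $g$ be its Pl\"ucker class, and let $\lambda\in\Pic(\bar F)$ be the image
of $\gamma$ under the incidence correspondence.
\end{notation}

By \cite{B-D}, $F$ is a hyper-K\"ahler fourfold of $K3^{[2]}$ type. Its
Beauville-Bogomolov form $q$ satisfies
$$q(g)=6,\qquad q(g,\lambda)=0,\qquad q(\lambda)=-2m.$$
For any line bundle $L$ we have $L^4=3q(L)^2$ and
$\chi(L)=\binom{q(L)/2+3}{2}$ (cf.\ \cite{E-G-L}). Therefore
\begin{equation}\label{numbers}
\lambda^2g^2=-12m,\qquad \chi(F,\lambda)=\frac{(m-2)(m-3)}2 .
\end{equation}

Let $Y$ be a smooth hyperplane section of $\bar X$. The $1$-cycle $\gamma|_Y$ is
homologically trivial. So the restriction of $\lambda$ to $\Sigma\subset F$ is a
point
$$\nu(Y)\in A,$$
namely the Abel-Jacobi image of $\gamma|_Y$. A non zero primitive class has a non
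zero normal function along a Lefschetz pencil (cf.\ \cite{Vo2}, Ch.~8, and
\cite{Zu}). So $\nu(Y)\neq0$ for general $Y$.

\begin{definition}
A hyperplane cutting a smooth section $Y$ is called a jumping hyperplane for
$\gamma$ if $\nu(Y)\in\Theta$.
\end{definition}

The name comes from the following description of $\Theta$, over an algebraically
closed field. Projection from a line $\ell\subset Y$ is a conic bundle, whose
discriminant is a plane quintic $\Delta$. The components of the singular conics
form a double cover $\pi:C\to\Delta$, of arithmetic genus $11$, with a natural map
$r:C\to\Sigma$. Put $M=\pi^*\OO_\Delta(1)$. It has degree $10$, so
$\chi(M\otimes r^*j)=0$ for all $j\in A$.

\begin{lemma}\label{prym}
Assume that $\Delta$ is smooth or has a single node. Then the divisor of $A$ defined
by the determinant of the cohomology of $M\otimes r^*j$ is $2\Theta$.
\end{lemma}
\begin{proof}
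This is a combination of results of Mumford and Beauville. The map $r^*$ is an
isomorphism of principally polarized abelian varieties from $A$ to the Prym variety
of $\pi$ (\cite{Be2}, Th.~2.1). Let $P^+$ be the variety of line bundles on $C$ with
norm $\omega_\Delta$ and even $h^0$. The determinantal theta divisor of $C$ cuts
$2\Xi$ on $P^+$, where $\Xi$ is a theta divisor of the Prym variety. This is proved
in \cite{Mu} for smooth $\Delta$, and in \cite{Be1}, \S3, for nodal $\Delta$. Since
$h^0(M)=4$, we have $P^+=M\otimes r^*A$. So $\Xi$ is a translate of
$M\otimes r^*\Theta$, and we have to see that the translation is trivial.

If $\Delta$ is smooth, $M$ is the unique singular point of $\Xi$ (\cite{Be3}), and
$0$ is the unique singular point of $\Theta$. So $\Xi=M\otimes r^*\Theta$. If
$\Delta$ is nodal, write $\ell$ as a limit of general lines of $Y$. Semicontinuity
of $h^0$ gives $M\otimes r^*\Theta\subset\Xi$, and hence equality.
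\end{proof}

\subsection{The degree of the jumping locus}

Let $\Lambda\simeq\PP^1$ be a general pencil of hyperplanes of $\PP^5$, and let
$U\subset\Lambda$ be the open set where the section $Y_t$ is smooth. Its complement
has $3\cdot2^4=48$ points. The constructions of notation \ref{nota3} give an abelian
scheme $\mathcal{A}\to U$ and a divisor $\boldsymbol\Theta\subset\mathcal{A}$ with
fibres $\Theta_t$. The normal function $\nu$ is a non zero section of
$\mathcal{A}$.

\begin{proposition}\label{degree}
Either $\nu(U)\subset\boldsymbol\Theta$, or there is an integer $n\geq0$ such that
the effective divisor $\nu^*\boldsymbol\Theta$ of $U$ has degree
$$m-3-24n.$$
\end{proposition}
\begin{proof}
We work over $\kb$. The pairs formed by a line $\ell\subset X$ and a pencil of
hyperplanes containing it form an irreducible variety of dimension $8$. This variety
maps onto the Grassmannian of pencils with degree $27$. So if $\ell$ is a line on the
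base surface of $\Lambda$, the pair $(\ell,\Lambda)$ is general.

\smallskip
{\it The surface of lines meeting $\ell$.} Call it $F_\ell\subset F$. Since $\ell$ is
general, $F_\ell$ is smooth. The discriminant of the projection of $X$ from $\ell$
is a quintic surface $Q\subset\PP^3$ with $16$ ordinary double points, and $F_\ell$
is a double cover $\pi:F_\ell\to Q$ branched exactly over these points (cf.\
\cite{Vo1}, \S3, and \cite{Hu}, Ch.~6). So
$$\omega:=\omega_{F_\ell}=\pi^*\OO_Q(1),\qquad
\chi(\OO_{F_\ell})=2\cdot5-\tfrac{16}{4}=6.$$
The hyperplanes containing $\ell$ are the points of the dual space
$P=(\PP^3)^\vee$. For $t\in P$, the corresponding plane section of $Q$ is the
discriminant $\Delta_t$ of $(Y_t,\ell)$. Its preimage $C_t\in|\omega|$ is the double
cover considered above, and $\omega|_{C_t}=M$.

Let $c$ be the class in $F$ of the surface of lines of a hyperplane section. The
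lines meeting a plane of $\PP^5$ have class $g^2-c$. A plane section of $X$ is
homologous to $3\ell$, so $3[F_\ell]=g^2-c$. Since $\lambda$ is numerically trivial
on $\Sigma$, we have $\lambda^2c=0$ and $\lambda\cdot C_t=0$. From (\ref{numbers})
we get $\lambda^2\cdot F_\ell=-4m$, and Riemann-Roch gives
\begin{equation}\label{chiFl}
\chi(F_\ell,\lambda)=6-2m.
\end{equation}

\smallskip
{\it The jumping planes.} Let $\mathcal{I}\subset F_\ell\times P$ be the pull-back of
the point/plane incidence. Its fibre over $t$ is $C_t$. Push the sequence
$$0\to\lambda\boxtimes\OO_P(-1)\to(\lambda\otimes\omega)\boxtimes\OO_P\to
(\lambda\otimes\omega)|_{\mathcal{I}}\to0$$
forward to $P$. The derived direct image of the last term is a perfect complex of
rank $0$, and by (\ref{chiFl}) its determinant is $\OO_P(6-2m)$. So the determinant
of its differential is a section
$$s\in H^0(P,\OO_P(2m-6)),$$
which vanishes at $t$ exactly when $H^0(C_t,M\otimes\lambda)\neq0$.

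As $\Lambda$ is a general line of $P$, every $\Delta_t$ with $t\in\Lambda$ is smooth
or has a single node. Lemma \ref{prym} therefore applies to all the fibres of
$\mathcal{A}\to U$, and the relative determinantal divisor on $\mathcal{A}$ is
$2\boldsymbol\Theta$. If $s=0$, then $\nu(U)\subset\boldsymbol\Theta$. Otherwise $s$
does not vanish identically on the general line $\Lambda$, and
\begin{equation}\label{twice}
\mathrm{div}(s|_U)=2\,\nu^*\boldsymbol\Theta .
\end{equation}

\smallskip
{\it The singular sections.} The dual surface $Q^\vee\subset P$ is irreducible of
degree $5\cdot4^2-2\cdot16=48$, and $\Lambda$ meets it transversally at $48$ general
points. At such a point $t$, the curve $\Delta_t$ is singular at a smooth point of
$Q$. The conic over this point has rank $2$, so the blow-up of $Y_t$ along $\ell$ is
singular at its vertex, and $Y_t$ is singular. Counting points, we get
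$\Lambda\setminus U=\Lambda\cap Q^\vee$. Let $n$ be the multiplicity of $Q^\vee$ in
$\mathrm{div}(s)$. Then $s|_\Lambda$ vanishes to order $n$ at each of these $48$
points, and (\ref{twice}) gives $2\deg\nu^*\boldsymbol\Theta=2m-6-48n$.
\end{proof}

\begin{corollary}\label{closedpoint}
Assume that $\gamma$ is $G$-invariant, that $3$ does not divide $m$, and that the
order of $\beta(\lambda)$ is prime to $3$. Then $X$ has a closed point of degree
prime to $3$ and at most $\max(1,m-3)$.
\end{corollary}
\begin{proof}
Since $k$ is infinite we can choose $\Lambda$ over $k$. The invariant class
$\lambda$ is a $k$-point of the Picard scheme of $F$. So $\mathcal{A}$,
$\boldsymbol\Theta$ and $\nu$ are defined over $k$. For a closed point $t\in U$, the
class $\beta(\nu(t))$ is the image of $\beta(\lambda)$ in $\Br(k(t))$, and its order
is prime to $3$.

If $\nu(U)\subset\boldsymbol\Theta$, choose $t\in U(k)$ with $\nu(t)\neq0$. Then
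$\nu(t)$ lifts to $\Tt_t$, and $Y_t$ has a $k$-point by proposition \ref{theta}.

Otherwise, blow up the zero section of $\mathcal{A}$ and let $\mathcal{E}$ be the
exceptional divisor. Every $\Theta_t$ has multiplicity exactly $3$ at the origin. So
the total transform of $\boldsymbol\Theta$ is
$\widetilde{\boldsymbol\Theta}+3\mathcal{E}$, where $\widetilde{\boldsymbol\Theta}$
has fibres $\Tt_t$. Being non zero, $\nu$ lifts to a section $\tilde\nu$ of the
blow-up, and
$$\tilde\nu^*\widetilde{\boldsymbol\Theta}
=\nu^*\boldsymbol\Theta-3\,\tilde\nu^*\mathcal{E}$$
is an effective divisor on $U$, defined over $k$. By proposition \ref{degree} its
degree is at most $m-3$ and is congruent to $m$ modulo $3$. Its support therefore
contains a closed point $t$ of degree prime to $3$ and at most $m-3$. Proposition
\ref{theta}, applied to $\tilde\nu(t)$, gives a $k(t)$-point of $Y_t$, and so of $X$.
\end{proof}

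\subsection{Proof of theorem \ref{main}}

If $d\equiv2\pmod6$, then $\deg a$ is prime to $3$. Restrict $a$ to a smooth
hyperplane section defined over $k$. Proposition \ref{primeto3} gives a $k$-point.

If $d=6m$, then $3$ divides $\deg a$. The class
$$\gamma=a-\frac{\deg a}{3}\,h^2$$
is invariant, has degree $0$, and satisfies $\gamma^2=2m$.

In case ii) we have $m\equiv1\pmod3$. By (\ref{numbers}), $\chi(F,\lambda)$ is prime
to $3$, and by lemma \ref{chi} so is the order of $\beta(\lambda)$. In case iii) we
have $m\equiv2\pmod3$, and $\lambda$ is the class of a divisor defined over $k$, so
$\beta(\lambda)=0$. In both cases corollary \ref{closedpoint} gives the closed point.

For $d=12,24,30,42$ the bound on its degree is $1,1,2,4$ respectively. So the degree
is $1$, $2$ or $4$, and $X$ has a $k$-point by the theorem of Alexeev and
Schreieder. Unirationality follows from Koll\'ar's theorem. \ $\Box$

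\section{Applications}

\subsection{Hassett divisors and group actions}

\begin{corollary}\label{lattice}
Suppose that $G$ preserves a rank $2$ sublattice of $\CH^2(\bar X)$ which contains
$h^2$ and has discriminant $d$. This is automatic if $\CH^2(\bar X)$ itself has rank
$2$ and discriminant $d$.
\begin{itemize}
\item[a)] If $d\equiv2\pmod6$ or $d=24,42$, then $X$ is unirational over $k$. This
  applies in particular to $d=14,26,38,42$.
\item[b)] If $d\not\equiv0,12\pmod{18}$, then $X$ has index $1$. This applies to
  every $d$ for which the cubics of $\mathcal{C}_d$ have an associated $K3$ surface.
\end{itemize}
\end{corollary}
\begin{proof}
The group $G$ fixes $h^2$ and acts by a sign on its orthogonal in the lattice. So
theorem \ref{main} applies over an extension of degree at most $2$. A quadratic point
gives a rational point, which proves a). A quadratic extension does not change the
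index, which proves the first assertion of b).

By \cite{Has}, an associated $K3$ surface exists if and only if $d$ is not divisible
by $4$, by $9$, or by an odd prime congruent to $2$ modulo $3$. If such a $d$ is a
multiple of $6$, then all the prime factors of $d/6$ are congruent to $1$ modulo $3$.
So $d\equiv6\pmod{18}$.
\end{proof}

\begin{corollary}
Let $d\equiv2\pmod6$ or $d=24,42$, and work over $\mathbb{C}$.
\begin{itemize}
\item[a)] Over the divisor of $|\OO_{\PP^5}(3)|$ corresponding to $\mathcal{C}_d$,
  the universal cubic has a rational section.
\item[b)] Let $H\subset GL_6$ be a finite group preserving a smooth cubic $X$, and
  also a rank $2$ sublattice of $\CH^2(X)$ of discriminant $d$ containing $h^2$. Then
  there is a dominant $H$-equivariant rational map from a linear representation of
  $H$ to $X$.
\end{itemize}
\end{corollary}
\begin{proof}
For a very general cubic of $\mathcal{C}_d$, the lattice $\CH^2$ has rank $2$ and
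discriminant $d$. So corollary \ref{lattice} applies to the generic fibre, and this
gives a).

For b), twist $X$ by an $H$-torsor over any extension of $\mathbb{C}$. By Hilbert's
theorem 90 the result is again a cubic in $\PP^5$, and the Galois group acts on its
lattice through $H$. So every twist is unirational, which is equivalent to the
statement by \cite{D-R}, Th.~1.1.
\end{proof}

\subsection{Two examples of index 3}

In both examples $k=k_0((t))$ with $k_0$ of characteristic zero. An extension $L/k$
of degree prime to $3$ has residue degree and ramification index $e$ prime to $3$.
We write $v$ for its normalized valuation, so that $v(t)=e$. The valuation of a
vector is the least valuation of its coordinates.

\begin{example}\label{ex18}
Let $f=0$ be a smooth plane cubic of index $3$ over $k_0$. The smooth cubic fourfold
$$f(x_0,x_1,x_2)+t\,f(y_0,y_1,y_2)=0$$
has index $3$, and contains a surface of discriminant $18$ defined over $k$.
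\end{example}
\begin{proof}
The form $f$ is anisotropic over the residue field of $L$. So the two terms have
valuations $3v(x)$ and $e+3v(y)$, and cannot cancel. The lines joining $(p,0)$ to
$(0,p)$, for $f(p)=0$, sweep out an elliptic scroll $T$ of degree $6$. Its normal
sequence gives $T^2=18$, so its discriminant is $54-36=18$.
\end{proof}

\begin{example}\label{ex12}
Let $B$ be a central division algebra of degree $3$ over $k_0$. Let $x$ vary in a
general $5$-dimensional subspace of $B$, let $y$ be a sixth variable, and let $p$ be
a general quadratic form over $k_0$. The cubic fourfold
$$\Nrd(x)+t\,y^3+t^2\,y\,p(x,y)=0$$
is smooth of index $3$, and has an invariant class of discriminant $12$. So the extra
hypothesis in theorem \ref{main} iii) cannot be removed.
\end{example}
\begin{proof}
The algebra $B$ remains a division algebra over the residue field of $L$. So the
first two terms have the distinct valuations $3v(x)$ and $e+3v(y)$. Let $\mu$ be the
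smaller one. Then $v(x)$ and $v(y)$ are at least $(\mu-e)/3$, and the third term has
valuation at least $\mu+e$. Hence there is no $L$-point.

Over $\kb$, the section $y=0$ is a general determinantal cubic threefold, with six
nodes. A general cubic fourfold containing it is smooth. The threefold contains two
families of cubic scrolls, of self-intersection $7$ in the fourfold and so of
discriminant $12$ (cf.\ \cite{H-T1}). One family is defined by conditions on kernels
and the other by conditions on images. Since $B$ is an inner form of the matrix
algebra, $G$ preserves each family.
\end{proof}

\subsection{Questions on larger discriminants}

For $d=60,78,96,\dots$, theorem \ref{main} shows that the generic cubic of
discriminant $d$ has index $1$. The conjecture of Cassels and Swinnerton-Dyer then
predicts a rational point, and we do not know how to find it. The first case,
$d=60$, would follow from the conjecture for closed points of degree $7$.

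In the other direction, the two examples suggest a question. Does the generic cubic
of discriminant $d$ have index $3$ for all $d\equiv0,12\pmod{18}$?

\end{document}
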